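# Asymptotically Exact Dimension Reduction of Heterogeneous Higher-Order Dynamical Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Low-dimensional reductions of dynamics with purely higher-order interactions rest on closures whose error is uncontrolled when nodes differ strongly. We give a reduction that is provably exact in the large-network limit, without assuming homogeneous degrees or states. It applies to saturating product couplings, including the higher-order SIS model, on random hypergraphs with hyperedges of any fixed size $m\ge3$. An explicit effective interaction strength must be large and no single hub may dominate, but the mean degree may stay bounded. The reduction contains a new term, describing the feedback that hubs receive through weakly active nodes. We prove that it gives the tipping point with vanishing relative error, and that it gives the active steady state. It has two effective variables, and away from a crossover one scalar equation determines the tipping point. On scale-free triangular networks with degree exponent $7/3<\alpha<3$, the effective-state, degree-based and spectral reductions each miss the SIS tipping point by a power of the network size.

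## 1. Introduction

A networked system loses its resilience when its active state disappears at a tipping point. Locating that point directly requires one nonlinear equation per node, so it is natural to look for a description with only a few variables.

For pairwise interactions, Gao, Barzel and Barabási [1] proposed a single equation for a degree-weighted effective state. Spectral [2] and degree-based [3] reductions followed. Wu et al. [4] gave rigorous bounds on the collapse of cooperative pairwise networks.

Higher-order interactions produce abrupt transitions and bistability [5, 6]. Following work on contagion [7], Tiwari, Hens and Kundu [8] reduced purely triangular dynamics to
$$\dot x=F(x)+D\beta_\Delta H(x,x,x),\qquad \beta_\Delta=\langle k^2\rangle/\langle k\rangle,$$
where $k$ is the triangular degree. They found that accuracy requires nearly homogeneous states, and left strongly heterogeneous networks and $m$-body interactions for future work. Mixed orders were then treated in [9], and by a spectral method by Qin et al. [10]. Degree-based mean-field theory [11, 12] allows unequal states, but replaces the hypergraph by its ensemble average. One-dimensional spectral submanifolds [13] use a separated leading mode of the linearization, which purely higher-order SIS dynamics lack at the inactive state.

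To our knowledge, none of these reductions has been proved to locate the tipping point of a sparse, strongly heterogeneous hypergraph.

In this work, we construct a reduction that does (Theorem 1). The table shows the consequence for triangular SIS dynamics with degree exponent $7/3<\alpha<3$ and largest expected degree $K$. Each entry is proved in Section 5.

| Description | Tipping point |
|---|---|
| Effective state [8] | order $K^{-(3-\alpha)}$ |
| Degree-based mean field [11] | order $K^{-\max(5-2\alpha,0)}$ |
| Spectral reduction [10] | at least $K^{-\max(5-2\alpha,0)-o(1)}$ |
| **Full network and present reduction** | $(C_\alpha+o(1))K^{-(3-\alpha)/2}$, with $C_\alpha$ explicit |

Three ingredients have classical counterparts. The new term is a reaction term in the spirit of Thouless, Anderson and Palmer [14]. Its competition with the mean field resembles the competition between hubs and bulk in the spectra of scale-free graphs [15]. Our uniform estimates adapt the discrepancy method of Kahn and Szemerédi [16].

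## 2. Model

We consider $N$ nodes that interact in groups of fixed size $m\ge3$, and put $r=m-1$. The states $x_i\in[0,1)$ obey
$$\dot x_i=F(x_i)+D\,G(x_i)\sum_{j_1,\dots,j_r}T_{ij_1\dots j_r}x_{j_1}\cdots x_{j_r}.\tag{1}$$
Here $T$ is the symmetric $0/1$ interaction tensor, $F$ and $G$ are locally Lipschitz, and $G>0$. We assume that
$$u(x):=-F(x)/G(x)=x\psi(x),$$
where $\psi$ is continuous and increases strictly from $\psi(0)=1$ to $\psi(1^-)=\infty$. The SIS model with infection rate $\gamma$ and recovery rate $\mu$ has $\psi(x)=1/(1-x)$ and $D=\gamma/\mu$.

We write $T(f_1,\dots,f_m)$ for the multilinear form of $T$, $f^{[k]}$ for $k$ repeated arguments, and $e_i$ for a unit vector. Operations on vectors are entrywise, $\wedge$ denotes the minimum, and $\|\cdot\|$ is the Euclidean norm. Steady states solve
$$u(x_i)=D\,T(e_i,x^{[r]}).\tag{2}$$
A *subsolution* satisfies (2) with $\le$ in place of $=$. By Tarski's fixed-point theorem there is a largest steady state $x^*(D)$. It dominates every subsolution and is nondecreasing in $D$. Since (1) is cooperative, $x^*$ is the state reached from high initial conditions [17]. The tipping point is
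$$D_c=\inf\{D:x^*(D)\ne0\}.$$

The network is a Chung–Lu hypergraph. Given weights $w_i>0$, let $W=\sum_iw_i$ and $K=\max_iw_i$, with $K^m\le W^r$. Each $m$-set $S$ is a hyperedge independently with probability $\prod_{i\in S}w_i/W^r$. When $K/W\to0$, the degree $k_i=T(e_i,\mathbf 1^{[r]})$ has mean $(1-o(1))w_i$. We use the averaging operator of [1, 8], with expected degrees as weights:
$$\mathcal T(f)=\sum_i\pi_if_i,\qquad \pi_i=w_i/W.$$

We first motivate the reduction; the proof follows in Section 3. Divide the nodes into active and weakly active ones, and make three approximations.

- $(A_1)$ Hyperedges among active nodes can be replaced by their mean.
- $(A_2)$ Hyperedges with two or more weak nodes can be dropped.
- $(A_3)$ A weak node acts back only along the hyperedge that excited it.

Consider a hyperedge containing $i$, another $r-1$ active nodes $l$, and one weak node $j$. It raises $x_j$ to about $r!Dx_i\prod_lx_l$, so it returns the input $(r!D)^2x_i\prod_lx_l^2$ to $i$. Node $i$ lies in about $w_i/r!$ hyperedges, each with $r$ choices of $j$. With $c=r\cdot r!$, this suggests the **reduced system**
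$$\boxed{u(\xi_i)=\Gamma_i(\xi):=Dw_i\left[\theta^r+cD\,\xi_i\,q^{r-1}\right],\qquad \theta=\mathcal T(\xi),\quad q=\mathcal T(\xi^2).}\tag{3}$$
We call the second term the *echo*. For $\theta>0$, the first equation determines $\xi_i$ uniquely from $(w_i,\theta,q)$, so (3) consists of two scalar equations. As before, it has a largest solution $\xi^*(D)$, which dominates its subsolutions. Let $D_{\rm red}=\inf\{D:\xi^*(D)\ne0\}$.

The effective interaction strength that replaces $\beta_\Delta$ is
$$\Lambda=\Lambda_1+\sqrt{\Lambda_2},\qquad \Lambda_1=\sup_{t>0}t\,\Pi(t)^r,\qquad \Lambda_2=\sup_{t>0}t\,\Pi(t)^{r-1},$$
where $\Pi(t)=\sum_{w_i\ge t}\pi_i$. The weights may depend on $N$ in any way such that
$$\Lambda\ge(\log N)^{40m},\qquad K^r/W^{r-1}=o(\Lambda^2).\tag{4}$$
The second condition prevents a bounded number of hubs from dominating. Below, "w.h.p." means with probability tending to one as $N\to\infty$.

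**Theorem 1.** *Assume (4).*

*(a) $D_{\rm red}\asymp1/\Lambda$, and $D_c/D_{\rm red}\to1$ in probability.*

*(b) Fix $\varepsilon\in(0,1)$, let $D=D_N=O(1/\Lambda)$, and put $\xi^\pm=\xi^*((1+\varepsilon)^{\pm1}D)$. Then w.h.p.*
$$\mathcal T\big((\xi^--x^*(D))_+\big)\le\varepsilon\,\mathcal T(\xi^-),\qquad \mathcal T\big((x^*(D)-\xi^+)_+\big)\le\varepsilon\,\mathcal T(\xi^+).$$
*In particular, the effective state satisfies*
$$(1-\varepsilon)\mathcal T(\xi^-)\le\mathcal T(x^*(D))\le(1+\varepsilon)\mathcal T(\xi^+).$$

## 3. Approximation Validation

This section proves Theorem 1. Put
$$L=1+\log_2N,\qquad \delta=L^{-8m},\qquad \rho=L^{-m}.$$
A node is active if its state is at least $\delta$. For $D=O(1/\Lambda)$ we have $D\Lambda_1=O(1)$, $D^2\Lambda_2=O(1)$ and $D=O(L^{-40m})$. Constants $C$ may depend on $m$, $u$, $\varepsilon$ and the bound on $D\Lambda$.

### 3.1 The three approximations

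The next two lemmas are proved in the Appendix. The second gives $(A_1)$–$(A_3)$ a precise form that holds simultaneously for all states. This uniformity is needed because $x^*$ depends on the network.

**Lemma 1.** *For $f\in[0,1]^N$, $0<s\le1$ and $a>0$:*

*(i) $\mathcal T(f)\le2(\Lambda_1\|f\|_1/W)^{1/m}$ and $\mathcal T(f)\le2(\Lambda_2\|f\|_1/W)^{1/r}$;*

*(ii) $\mathcal T(f)\le6\|f\|_\infty^{1/3}(\Lambda_1\|f\|^2/W)^{1/m}$;*

*(iii) $\mathcal T(f)\le2L(\Lambda_2\|f\|^2/W)^{1/r}$;*

*(iv) $\mathcal T(s\wedge aw)\le2\sqrt s\,(a\Lambda_1)^{1/r}$.*

**Lemma 2.** *Let $D=O(1/\Lambda)$. W.h.p. the following hold for all vectors in $[0,1]^N$.*

*$(A_1)$ If $f_1,\dots,f_m$ are supported in a set of $\nu$ nodes, then*
$$T(f_1,\dots,f_m)\le(1+\varepsilon)W\prod_j\mathcal T(f_j)+C\nu L.$$
*The same holds if $f_m=\mathbf 1$ and only $f_1,\dots,f_r$ are supported in that set.*

*$(A_2)$ If all $\|f_j\|^2\le n$ and two of the $f_j$ are bounded by $\delta$, then $DT(f_1,\dots,f_m)\le C\rho^2n$.*

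*$(A_3)$ Let $y\ge\delta$ on its support $U$, and let $v=y\mathbf 1_B$ with $B\subset U$. Put $Q_i=DT(e_i,y^{[r]})$ and $Q_i'=DT(e_i,v,y^{[r-1]})$. Then*
$$\sum_{i\notin U}(Q_i'\wedge2\delta^2)(Q_i\wedge2\delta^2)\le(1+\varepsilon)\,r!\,D^2W\,\mathcal T(vy)\,\mathcal T(y^2)^{r-1}+C\rho\|y\|^2.$$

### 3.2 Solutions of the reduced system

For $f\in[0,1]^N$ we have $\sum_if_i\Gamma_i(f)=E_1(f)+E_2(f)$, where
$$E_1(f):=DW\mathcal T(f)^m\le6^mD\Lambda_1\|f\|^2,\qquad E_2(f):=cD^2W\mathcal T(f^2)^r\le2^rcD^2\Lambda_2\|f\|^2.\tag{5}$$
The bounds follow from Lemma 1(ii), and from Lemma 1(i) applied to $f^2$. Since $u(x)\ge x$, every solution of (3) satisfies
$$\|\xi\|^2\le E_1(\xi)+E_2(\xi).\tag{6}$$
By (5), a nonzero solution therefore needs $D\ge1/(C\Lambda)$.

Conversely, $\frac12\mathbf 1_{w\ge t}$ is a nonzero subsolution as soon as $Dt\Pi(t)^r$ or $D^2t\Pi(t)^{r-1}$ exceeds a constant. Hence $D_{\rm red}\asymp1/\Lambda$.

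**Lemma 3.** *Let $\xi\ne0$ solve (3) with $D=O(1/\Lambda)$. Then $q\asymp\theta$ and $K/W=o(\theta)$. If $s\to0$, setting the entries below $s$ to zero changes $\theta$ and $q$ by factors $1-o(1)$.*

*Proof.* Let $t=1/(2cD^2q^{r-1})$. If $w_i<t$, then (3) gives $\xi_i\le2Dw_i\theta^r$. The other nodes have total weight $\Pi(t)\le(\Lambda_2/t)^{1/(r-1)}\le Cq\le C\theta$. Lemma 1(iv) now gives
$$\mathcal T(\xi\wedge s)\le C\sqrt s\,\theta\qquad(0<s\le1).$$
For a small constant $s_0$, the entries $\xi_i\ge s_0$ therefore carry at least half of $\theta$. Thus $s_0\theta/2\le q\le\theta$, and the last assertion follows from the display.

Finally, (6) gives $s_0^2\le DW\theta^m+cD^2W\theta^r$. At $\theta=K/W$ both terms on the right tend to zero, by $K^m\le W^r$ and (4). Hence $\theta W/K\to\infty$. ∎

### 3.3 The network sustains the reduced state

Let $\xi=\xi^*(D)\ne0$, $U=\{i:\xi_i\ge\delta\}$ and $y=\xi\mathbf 1_U$. We show that $x^*((1+\varepsilon)D)\ge y$ w.h.p. By Lemma 3, this gives the first inequality of Theorem 1(b).

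Define $\tilde x=y$ on $U$, and $\tilde x_j=u^{-1}(DT(e_j,y^{[r]}))$ for $j\notin U$. The subsolution inequality holds outside $U$ by construction.

If $j\notin U$ forms a hyperedge with $i,l_1,\dots,l_{r-1}\in U$, then
$$\tilde x_j\ge(1-o(1))\,r!\,Dy_iy_{l_1}\cdots y_{l_{r-1}},$$
because $D\to0$ and $\psi(0)=1$. For $i\in U$ it follows that $DT(e_i,\tilde x^{[r]})\ge(1-o(1))Z_i$, where
$$Z_i=DT(e_i,y^{[r]})+cD^2y_i\,T\big(e_i,(y^2)^{[r-1]},\mathbf 1_{U^c}\big).$$

Choosing distinct indices one at a time shows that
$$\mathbb E\,T(e_i,f_1,\dots,f_r)\ge w_i\prod_j\big(\mathcal T(f_j)-rK/W\big)_+.$$
If $\theta\le\sqrt D$, then $\mathcal T(\mathbf 1_U)\le\sqrt D/\delta\to0$. If $\theta>\sqrt D$, the echo in $\Gamma_i(\xi)$ is at most $c\sqrt D$ times the first term. In both cases Lemma 3 yields, uniformly on $U$,
$$\mathbb EZ_i\ge(1-o(1))\Gamma_i(\xi)=(1-o(1))u(y_i).$$

Each $Z_i$ is a sum of independent variables in $[0,CD]$, and $DL=o(\delta)$ while $u(y_i)\ge\delta$. Bernstein's inequality (14) and a union bound give $Z_i\ge(1-o(1))u(y_i)$ for all $i\in U$, w.h.p. Thus $\tilde x$ is a subsolution of (2) at coupling $(1+\varepsilon)D$, as required.

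### 3.4 The network sustains nothing larger

Work on the event of Lemma 2, and suppose that $x=x^*(D)\ne0$. Put $n=\|x\|^2$, $U=\{i:x_i\ge\delta\}$, $y=x\mathbf 1_U$ and $z=x-y$. In this subsection $\theta=\mathcal T(y)$ and $q=\mathcal T(y^2)$.

**Step 1: the input to any set of active nodes.** We claim that for every $B\subset U$, with $v=y\mathbf 1_B$,
$$DT(v,x^{[r]})\le(1+\varepsilon)\sum_{i\in B}y_i\Gamma_i(y)+C\rho n.\tag{7}$$

Let $I=\{i:x_i<\delta^2\}$, $z''=x\mathbf 1_I$ and $z'=z-z''$. By multilinearity,
$$T(v,x^{[r]})\le T(v,y^{[r]})+rT(v,y^{[r-1]},z')+rT(v,y^{[r-1]},z'')+r^2T(v,z,z,x^{[r-2]}).$$
After multiplication by $D$, the last term is at most $C\rho^2n$ by $(A_2)$.

The first two terms involve at most $n/\delta^4$ nodes, and $DL/\delta^4\le C\rho$. So $(A_1)$ and Lemma 1(ii) give
$$DT(v,y^{[r]})\le(1+\varepsilon)DW\mathcal T(v)\theta^r+C\rho n,$$
$$DT(v,y^{[r-1]},z')\le2DW\theta^r\mathcal T(z')+C\rho n\le C(\delta^{1/3}+\rho)n\le C\rho n.$$

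For the third term, take $Q,Q'$ as in $(A_3)$. For $i\in I$ and large $N$, Eq. (2) gives
$$Q_i'\le Q_i\le u(x_i)\le2x_i<2\delta^2,\qquad x_i\le Q_i+rDT(e_i,z,x^{[r-1]}).$$
Thus $f=(z''-Q)_+$ satisfies $\|f\|^2\le rDT(f,z,x^{[r-1]})\le C\rho^2n$, by $(A_2)$. The Cauchy–Schwarz inequality and $(A_3)$ then give
$$DT(v,y^{[r-1]},z'')\le\sum_{i\in I}Q_i'Q_i+2\sqrt n\,\|f\|\le(1+\varepsilon)\,r!\,D^2W\mathcal T(vy)q^{r-1}+C\rho n.$$
Adding the four bounds proves (7).

**Step 2: vectors of small norm have small weight.** By (2),
$$n\le DT(x^{[m]})\le mDT(y,x^{[r]})+DT(z^{[m]}).$$
Using (7) with $B=U$, and $(A_2)$, we obtain $n\le C(E_1(y)+E_2(y))$. In particular $y\ne0$. We deduce that, for $f\in[0,1]^N$,
$$\|f\|^2\le C\rho n\quad\Longrightarrow\quad\mathcal T(f)=o(q).\tag{8}$$

If $E_2(y)\ge E_1(y)$, Lemma 1(iii) gives $\mathcal T(f)\le CL\rho^{1/r}q=CL^{-1/r}q$.

Otherwise, Lemma 1(ii) gives both $\mathcal T(f)\le C\rho^{1/m}\theta$ and $\mathcal T(y\mathbf 1_{y<s})\le Cs^{1/3}\theta$. Taking $s$ to be a small constant shows that $q\ge\theta/C$, so (8) again holds.

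**Step 3: a subsolution of the reduced system.** Now choose
$$B=\{i\in U:u(y_i)>(1+\varepsilon)^2\Gamma_i(y)\}.$$
By (2), the left side of (7) equals $R:=\sum_{i\in B}y_iu(y_i)$. Hence $R\le R/(1+\varepsilon)+C\rho n$, and
$$\|v\|^2\le R=DT(v,x^{[r]})\le C\rho n.\tag{9}$$

By (8), the vector $\zeta=y-v$ has $\mathcal T(\zeta)=(1-o(1))\theta$ and $\mathcal T(\zeta^2)=(1-o(1))q$. For large $N$ it is therefore a nonzero subsolution of (3) at coupling $(1+\varepsilon)^3D$. Writing $\xi=\xi^*((1+\varepsilon)^3D)$, we conclude that $\zeta\le\xi$ and $q\le2\mathcal T(\xi)$.

**Step 4: the weak nodes.** Let $P_i=DT(e_i,\xi^{[r]})$ and $g=(z-P)_+$. Since $x=\zeta+v+z$, Eq. (2) gives $g_i\le rDT(e_i,v+z,x^{[r-1]})$. By (9) and $(A_2)$,
$$\|g\|^2\le rDT(v,x^{[r]})+rDT(z,z,x^{[r-1]})\le C\rho n.$$
So $\mathcal T(g)=o(q)$ by (8).

The vector $\xi$ is deterministic, and $\mathbb EP_i\le Dw_i\mathcal T(\xi)^r$. Jensen's inequality and Lemma 1(iv) give $\mathbb E\,\mathcal T(P\wedge\delta)\le C\sqrt\delta\,\mathcal T(\xi)$. By Markov's inequality, $\mathcal T(P\wedge\delta)\le\delta^{1/4}\mathcal T(\xi)$ w.h.p. Finally,
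$$(x-\xi)_+\le v+z\le v+g+(P\wedge\delta),$$
so $\mathcal T((x-\xi)_+)=o(\mathcal T(\xi))$. As $\varepsilon$ is arbitrary, this completes the proof of Theorem 1(b).

Applying (b) at $D=(1+\varepsilon)^{\pm2}D_{\rm red}$ shows that $D_c$ lies between these two values w.h.p. This proves (a). ∎

## 4. Reduced Equations for Specific Systems

### 4.1 One-dimensional forms

When one term of (3) dominates, a single effective variable determines the tipping point. Let $Y=\psi^{-1}$ on $[1,\infty)$ and $Y=0$ on $[0,1)$. Keeping only the first term, or only the echo, gives respectively
$$\theta=\mathcal T\big(u^{-1}(Dw\theta^r)\big),\qquad q=\mathcal T\big(Y(cD^2wq^{r-1})^2\big).\tag{10}$$
The first equation is the degree-based theory [11]. For equal weights it is the steady-state equation of [8]. The thresholds of the two equations are given by
$$\frac1{D_1}=\sup_{a>0}\frac{\mathcal T(u^{-1}(aw))^r}{a},\qquad \frac1{D_2^2}=c\,\sup_{t>0}t\,\mathcal T\big(Y(w/t)^2\big)^{r-1}.\tag{11}$$

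**Corollary 1.** *Assume (4). If $\sqrt{\Lambda_2}=o(\Lambda_1)$, then $D_c/D_1\to1$ in probability. If $\Lambda_1=o(\sqrt{\Lambda_2})$, then $D_c/D_2\to1$ in probability.*

*Proof.* The number $D_j$ is the infimum of the couplings at which (3), with only its $j$th term, has a nonzero subsolution. Hence $D_{\rm red}\le D_j$.

Conversely, take a nonzero solution $\xi$ at $D=(1+\varepsilon)D_{\rm red}$. By Lemma 3, $E_2/E_1\asymp D/\theta$. At node $i$, the ratio of the echo to the first term is of order $\xi_iD/\theta$.

In the first case, (5) and (6) force $D/\theta\to0$, so the echo is uniformly negligible. In the second case they force $D/\theta\to\infty$. We then delete the entries below $\sqrt{\theta/D}$, using Lemma 3, and the first term is uniformly negligible at the remaining nodes. In each case we obtain a nonzero subsolution of the one-term system at coupling $(1+o(1))D$. Theorem 1(a) finishes the proof. ∎

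### 4.2 SIS model

For triangular SIS dynamics, (3) and (11) read
$$\frac{\xi_i}{1-\xi_i}=Dw_i\left(\theta^2+4D\xi_iq\right),\qquad \frac1{D_2^2}=4\sup_{t>0}t\,\mathcal T\big((1-t/w)_+^2\big).\tag{12}$$

The same equations cover the regulatory model $\dot X_i=-X_i+D\sum_{j,l}T_{ijl}\,g(X_j)g(X_l)$ with $g(X)=X/(1+X)$, through the substitution $x=g(X)$. For $g=\tanh$, Theorem 1 applies with $u=\operatorname{artanh}$.

### 4.3 Double-well and gene regulatory systems

The other two models of [8] have the form $\dot x_i=F(x_i)+D\sum_{j,l}T_{ijl}H(x_j,x_l)$.

- Double-well: $F(x)=-(x-a_1)(x-a_2)(x-a_3)$ with all $a_j>0$, and $H=x_jx_l$.
- Gene regulation: $F(x)=-x$ and $H=(x_jx_l)^h/(1+(x_jx_l)^h)$ with $h\ge1$.

They lie outside the class (1). For them we prove a simpler result: when all degrees are large, a degree-based scalar equation of the type used in [3] is accurate at every node, even if the states differ widely.

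Assume that $\min_iw_i/\log N\to\infty$ and $DK=O(1)$. Choose a constant $\bar x>0$ with $F(\bar x)+2DK\bar H<0$, where $\bar H=H(\bar x,\bar x)$. Let $X_+(s)$ and $X_-(s)$ be the largest and smallest zeros of $F+s$ in $[0,\bar x]$. Both are nondecreasing in $s$. The scalar equation is $\vartheta=\Phi_\pm(\vartheta)$, where
$$\Phi_\pm(\vartheta)=\sum_{j,l}\pi_j\pi_l\,H\big(X_\pm(Dw_j\vartheta),X_\pm(Dw_l\vartheta)\big),\qquad0\le\vartheta\le2\bar H.$$

**Proposition 1.** *Fix $\varepsilon>0$. Suppose that $\Phi_+(\vartheta_1)\ge\vartheta_1+\varepsilon$, and that $\Phi_+(\vartheta)\le\vartheta-\varepsilon$ on $[\vartheta_2,2\bar H]$. Then w.h.p. the largest steady state in $[0,\bar x]^N$ satisfies*
$$X_+(Dw_i\vartheta_1)\le x_i\le X_+(Dw_i\vartheta_2)\quad\text{for all }i.$$
*The same bounds with $X_-$ hold for the smallest steady state if $\Phi_-(\vartheta)\ge\vartheta+\varepsilon$ on $[0,\vartheta_1]$ and $\Phi_-(\vartheta_2)\le\vartheta_2-\varepsilon$.*

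*Proof.* Take a grid in $[0,2\bar H]$ of bounded size and mesh at most $\varepsilon/2$, containing $\vartheta_1$, $\vartheta_2$ and the endpoints. By (14), w.h.p. all $k_i\le2w_i$, so the cube is invariant. Also by (14), for every grid profile $X_+(Dw\vartheta)$ and every $i$, the input $w_i^{-1}\sum_{j,l}T_{ijl}H$ is within $\varepsilon/2$ of $\Phi_+(\vartheta)$.

The profile at $\vartheta_1$ is then a subsolution, which gives the lower bound. Every steady state in the cube lies below the profile at $2\bar H$. If it lies below the profile at a grid point $\vartheta>\vartheta_2$, its inputs are at most $\vartheta-\varepsilon/2$, so it lies below the next lower grid profile. Induction gives the upper bound. Reversing the order proves the statement for $X_-$. ∎

## 5. Dependence on the Degree Exponent

Let $2<\alpha<2+1/(m-2)$ and $\sigma=\alpha-2$. Take the power-law weights
$$w_i=\left(\frac{N}{i+N^\kappa}\right)^{1/(\alpha-1)},\qquad 0<\kappa<1,\quad\frac{1-\kappa}{\alpha-1}\le\frac rm.$$
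Then $K\sim N^{(1-\kappa)/(\alpha-1)}$ and $W\sim N(\alpha-1)/\sigma$, so the mean degree is bounded.

Comparison of sums with integrals gives $\Pi(t)\le Ct^{-\sigma}$, and $K^\sigma\Pi(sK)\to s^{-\sigma}-1$ for $0<s<1$. Also $\Pi(1/2)=1$, and $\Pi$ vanishes beyond $K$. Therefore
$$\Lambda_1\asymp K^{(1-r\sigma)_+},\qquad\Lambda_2\asymp K^{1-(r-1)\sigma},\qquad K^r/W^{r-1}\asymp\Lambda_2N^{-\kappa(r-1)}.$$
Condition (4) holds, and Theorem 1 gives w.h.p.
$$D_c\asymp\begin{cases}K^{-[1-(m-1)\sigma]},&0<\sigma\le1/m,\\[2pt] K^{-[1-(m-2)\sigma]/2},&1/m\le\sigma<1/(m-2).\end{cases}\tag{13}$$

There is thus a crossover at $\alpha=2+1/m$. The tipping point tends to zero for all $\alpha<2+1/(m-2)$, whereas the degree-based theory predicts this only for $\alpha<2+1/(m-1)$ [11].

**Corollary 2.** *For triangular SIS dynamics with these weights and $7/3<\alpha<3$,*
$$K^{(3-\alpha)/2}D_c\to C_\alpha:=\frac12\left[\max_{0<\tau<1}\tau\int_\tau^1\Big(1-\frac\tau s\Big)^2\sigma s^{-\sigma-1}\,ds\right]^{-1/2}$$
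*in probability. The predictions of [8], [11] and [10] are w.h.p. as listed in the table of Section 1. In particular $D_c\asymp\beta_\Delta^{-1/2}$, whereas [8] predicts $4/\beta_\Delta$.*

*Proof.* Here $\Lambda_1=o(\sqrt{\Lambda_2})$, so Corollary 1 applies. Put $t=\tau K$ in (12) and divide by $K^{1-\sigma}$. The expression under the supremum converges to the stated function of $\tau$, uniformly for $\tau\ge\tau_0>0$. For $\tau<\tau_0$ it is at most $C\tau_0^{1-\sigma}$. This gives the limit.

*Effective state.* By (14), w.h.p. $\sum_ik_i\asymp N$ and $w_i/2-CL\le k_i\le2w_i+CL$ for all $i$. Since $\sum_iw_i^2\asymp NK^{3-\alpha}\gg NL^2$, we have $\beta_\Delta\asymp K^{3-\alpha}$.

*Degree-based theory.* Its prediction is $D_1$. The argument at the start of Section 3.2, without the echo, gives $D_1\asymp1/\Lambda_1$.

*Spectral reduction.* Let $\lambda$ be the largest eigenvalue of $M_{ij}=\frac12\sum_lT_{ijl}$, with unit eigenvector $\varphi\ge0$. With the pairwise coupling set to zero, Eqs. (5) and (7) of [10] place the fold at
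$$D_{\rm sp}=\lambda^{-2}\sum_ik_i\varphi_i^2.$$
Divide the nodes into $O(L)$ classes $t\le w_i<2t$ with dyadic $t\ge1/2$. By (14), w.h.p. the block of $M$ for classes $t\le t'$ has row sums at most $C(t\Pi(t')+L)$ and column sums at most $C(t'\Pi(t)+L)$. Its squared norm is at most the product of these bounds, hence at most $C(\Lambda_1+L^2)t'$. Summing over blocks gives
$$\lambda^2\le CL^4(\Lambda_1+L^2)\sum_iw_i\varphi_i^2.$$
Wherever $\varphi_i>0$ we have $k_i\ge1$, and so $w_i\le CLk_i$. Thus $D_{\rm sp}\ge1/[CL^5(\Lambda_1+L^2)]$. ∎

## 6. Discussion

We have shown that homogeneity of the node states is not needed for an accurate reduction of higher-order dynamics. Two weighted moments determine the active state asymptotically, for every fixed hyperedge size. The second moment is needed because groups of hubs sustain one another through their weak common neighbors. Averaging the hypergraph removes this mechanism, although it sets the tipping point over a wide range of degree exponents.

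The results have the following limits.

- They concern the deterministic equations, as in [8], and not the underlying stochastic contagion.
- Theorem 1 describes the largest steady state up to any fixed multiple of the tipping point. It does not describe transients.
- The statements are asymptotic and we report no simulations. The logarithmic power in (4) is not optimized and gives no useful guarantee for small networks.
- For the double-well and Hill models we treat only large minimum degree.
- Hyperedges are independent. Clique complexes and networks with strong communities are natural next cases.

## 7. Appendix

### 7.1 Proof of Lemma 1

(i) Let $f\ne0$. For every $t$, $\mathcal T(f)\le\Pi(t)+t\|f\|_1/W$. At $t=W\mathcal T(f)/(2\|f\|_1)$ this gives $\Pi(t)\ge\mathcal T(f)/2$. Insert this $t$ in the definitions of $\Lambda_1$ and $\Lambda_2$.

(ii) The set $\{f>s\}$ has at most $\|f\|^2/s^2$ elements. By (i),
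$$\mathcal T(f)=\int_0^{\|f\|_\infty}\mathcal T(\mathbf 1_{f>s})\,ds\le\frac{2m}{m-2}\|f\|_\infty^{1-2/m}\left(\frac{\Lambda_1\|f\|^2}W\right)^{1/m}.$$
The claim follows since $m\ge3$.

(iii) Rank the entries of $f$ in decreasing order, and group the ranks in $[2^l,2^{l+1})$ into a *block*. There are at most $L$ blocks. Block $l$ has at most $2^l$ nodes, and its entries are at most
$$\min(\|f\|_\infty,\|f\|2^{-l/2})\le(\|f\|^22^{-l})^{1/r}.$$
Apply the second bound of (i) to the indicator of each block, and sum.

(iv) We have $\mathcal T(s\wedge aw)\le\int_0^s\Pi(\tau/a)\,d\tau\le\int_0^s(a\Lambda_1/\tau)^{1/r}d\tau$, and $r\ge2$. ∎

### 7.2 Proof of Lemma 2

We use the following form of Bernstein's inequality [18]. If $Z$ is a sum of independent variables in $[0,b]$, then for $0<\eta\le1$ and $t>0$,
$$\mathbb P\big(|Z-\mathbb EZ|>\eta\,\mathbb EZ+2bt/\eta\big)\le2e^{-t}.\tag{14}$$

**Approximation $A_1$.** For fixed vectors, $T(f_1,\dots,f_m)$ is a sum of independent variables in $[0,m!]$, with mean at most $W\prod_j\mathcal T(f_j)$. From $W\le NK$ and $K^m\le W^r$ we get $W\le N^m$. Rounding all entries up to multiples of $N^{-m}$ therefore raises this mean bound by at most $m$. It preserves supports and does not decrease $T$.

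There are at most $N^{C\nu}$ rounded tuples supported on $\nu$ nodes, also in the variant with $f_m=\mathbf 1$. Apply (14) with $t=C'\nu L$ for large $C'$, and sum the failure probabilities over $\nu\ge1$.

**Approximation $A_2$.** Split each $f_j$ into blocks as in the proof of Lemma 1(iii), and choose one block $S_j$ for each $j$. It has at most $N_j=2^{l_j}$ nodes, and its entries are at most $s_j=\min(\|f_j\|_\infty,\sqrt{n/N_j})$. By symmetry, assume $N_1\le\dots\le N_m$.

Let $J=T(\mathbf 1_{S_1},\dots,\mathbf 1_{S_m})$. The two forms of $(A_1)$, with Lemma 1(i), give
$$J\le C\Lambda_1\prod_{j\le m}N_j^{1/m}+CLN_m,\qquad J\le C\Lambda_2\prod_{j\le r}N_j^{1/r}+CLN_r.$$
If the second term dominates the first bound, we take the geometric mean of the two bounds. In all cases,
$$J\le C\Lambda_1\prod_{j\le m}N_j^{1/m}+C\sqrt{L\Lambda_2N_m}\prod_{j\le r}N_j^{1/(2r)}+CL\sqrt{N_rN_m}.$$
Since $s_j\le1$ and $s_j^2N_j\le n$,
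$$J\prod_js_j\le Cn\Big[\Lambda_1\prod_{j\le m}s_j^{1-2/m}+\sqrt{L\Lambda_2}\prod_{j\le r}s_j^{1-1/r}+L\Big].$$

Two of the $s_j$ are at most $\delta$, and at least one of these has $j\le r$. The bracket is therefore at most $L(\Lambda\sqrt\delta+1)$. Summing over at most $L^m$ choices of blocks,
$$DT(f_1,\dots,f_m)\le CL^{m+1}(\sqrt\delta+D)\,n\le C\rho^2n.$$

**Approximation $A_3$.** Fix $(y,B)$ and put $\theta=\mathcal T(y)$. The summand for $i\notin U$ depends only on hyperedges made of $i$ and $r$ nodes of $U$. The summands are thus independent, and they lie in $[0,4\delta^4]$.

Bound the summand by $Q_i'(Q_i\wedge2\delta^2)$, and expand $Q_i'$ over tuples $(j_1,\dots,j_r)$. Conditional on the presence of the corresponding hyperedge, $Q_i$ equals $r!Dy_{j_1}\cdots y_{j_r}$ plus a remainder of mean at most $Dw_i\theta^r$. By Jensen's inequality, the summand has mean at most
$$Dw_i\sum_{j_1,\dots,j_r}\pi_{j_1}\cdots\pi_{j_r}\,v_{j_1}y_{j_2}\cdots y_{j_r}\Big[r!Dy_{j_1}\cdots y_{j_r}+(2\delta^2\wedge Dw_i\theta^r)\Big].$$
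The total mean is therefore at most
$$r!D^2W\,\mathcal T(vy)\mathcal T(y^2)^{r-1}+DW\theta^r\,\mathcal T(2\delta^2\wedge D\theta^rw).$$
By Lemma 1(iv) and (5), the last term is at most $C\delta\|y\|^2$.

Rounding $y$ up to multiples of $1/N$ preserves $U$ and does not decrease the left side of $(A_3)$. It changes the right side by a factor $1+o(1)$, since $N\delta\to\infty$. There are at most $(2N^2)^\nu$ rounded pairs $(y,B)$ with $|U|=\nu$. Apply (14) with $\eta=\varepsilon/2$ and $t=C'\nu L$, and take a union bound. Since $\nu\le\|y\|^2/\delta^2$, the additive error is at most $C\delta^2L\|y\|^2\le C\rho\|y\|^2$. ∎
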